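# Near-perfect teleportation in quantum networks of arbitrary topology using network-wide purification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multipath entanglement purification raises the average teleportation fidelity of a quantum network, but its gain saturates and its range is finite. We give protocols that remove both limitations while using one isotropic state of visibility $p$ per edge. In every network with $N$ nodes and edge connectivity at least $N^{\alpha}$, for any fixed $\alpha>0$, a deterministic protocol drives the average fidelity to one whenever $p>3^{-1/(\lfloor1/\alpha\rfloor+1)}$. No other assumption is made on the topology. Earlier general guarantees required degrees linear in $N$. On the complete graph, the fidelity tends to one for all $p\ge0.5515$. This is below the barrier $1/\sqrt3\approx0.5774$ faced by every scheme that swaps before it purifies. We also prove that purifying the shortest path last is optimal among all orders, and we bound general protocols on rings and sparse Erdős–Rényi networks.

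## I. Introduction

A repeater network turns short, noisy links into entanglement between distant nodes [1]. Its usefulness for teleportation can be summarized by the fidelity $F^{\rm tel}_{\rm avg}$ averaged over all source–target pairs [2]. Values above $2/3$ signal a quantum advantage.

Roy, Mondal, Santra and Chakrabarty [3] studied this average under multipath entanglement purification (MPEP) [4], which swaps along several paths and purifies the resulting pairs in sequence. They showed that the shortest path last (SPL) order beats its reverse. They also found numerical gains on several topologies, which saturate as paths are added. Purification along subpaths had been studied in Ref. [5].

A second line of work asks when the fidelity can approach one. Contreras-Tejada, Palazuelos and de Vicente [6] achieved this on the complete graph by swapping along two-edge paths and then distilling. They quote $p\gtrsim0.865$, which two-way distillation lowers to $p>1/\sqrt3$. References [7,8] extended this approach. Their general sufficient conditions require a minimum degree linear in $N$, although they allow the edge connectivity to grow slowly. They treat slower degree growth through specially constructed graphs.

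Very dense networks are genuinely multipartite entangled for all $p>1/3$ [9], but that result provides no distillation protocol. On planar grids, fault tolerance gives a constant fidelity at any distance when the noise is weak [10].

In this article, our main result (Theorem 3) shows that polynomial edge connectivity, with any positive exponent, is enough by itself for $F^{\rm tel}_{\rm avg}\to1$. The algorithm uses purified links to bring distant noisy links together, and then purifies those in turn. We also break the $1/\sqrt3$ barrier (Theorems 2 and 4) and extend the ordering theorem of Ref. [3] to all orders (Theorem 1).

Section II fixes the model. Section III develops the strategies and proves the main result. Sections IV and V treat regular and irregular topologies, and Section VI concludes.

## II. Preliminaries

### A. Quantum network model

A network is a simple graph with $N$ nodes. Each edge holds one copy of
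$$\rho(p)=p\,|\Phi^+\rangle\langle\Phi^+|+\frac{1-p}{4}\mathbb I ,$$
which is the case $k=1$ of Ref. [3]. This state is entangled exactly when $p>1/3$, and we fix $1/3<p<1$. Local operations and classical communication (LOCC) are noiseless.

The edge connectivity $\lambda$ is the least number of edges whose removal disconnects the graph. We write $L$ for the least integer with $p^L\le1/3$.

### B. Entanglement distribution schemes

Swapping along $\ell$ edges gives $\rho(p^\ell)$. MPEP combines such pairs one at a time with the protocol of Deutsch et al. [11].

More generally, a *protocol* is any LOCC procedure of all nodes that leaves one qubit at the source $S$ and one at the target $T$. Like MPEP, it may be conditioned on a success event. It is *deterministic* if it is not so conditioned. Its fidelity $f$ is the overlap of its output with $|\Phi^+\rangle$.

We say that a graph *entangles* two nodes if some protocol gives them $f>1/2$. Any entangled two-qubit output suffices for this, by local filtering [12]. The two nodes can then obtain some $\rho(p')$ with $p'>1/3$ deterministically: they output $|00\rangle$ on failure and twirl.

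Errors are measured in trace distance. We use the following standard fact.

**Fact 1.** *For each $p'>1/3$ there is $\theta>0$ such that, for all large $t$, deterministic LOCC converts $t$ copies of $\rho(p')$ into at least $\theta t$ ebits with error at most $e^{-\theta t}$.*

To obtain it, distil blocks of constant size into isotropic pairs of high fidelity [12]. Then teleport through these pairs using a code of positive rate and linear distance [13].

### C. Average teleportation fidelity

An output of fidelity $f$ gives $F^{\rm tel}_{S,T}=(2f+1)/3$ [14], and $F^{\rm tel}_{\rm avg}$ is the mean over all pairs. We write $F^{\rm opt}_{S,T}$ for the supremum over protocols and $F^{\rm opt}_{\rm avg}$ for its mean.

The next bound is an instance of the projective robustness argument [15].

**Lemma 1.** *Suppose that deleting $j$ edges leaves a graph that does not entangle $S$ and $T$. With $f_0=(1+3p)/4$, every protocol satisfies*
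$$\frac f{1-f}\le\Big(\frac{f_0}{1-f_0}\Big)^j .$$

*Proof.* The separable state $\omega=\rho(1/3)$ obeys $2(1-f_0)\omega\le\rho(p)\le2f_0\omega$.

Suppose the $j$ edges hold a state $X$. Let $g(X)$ be the probability of success with output $\Phi^+$, and $b(X)$ the probability of success with an orthogonal output. Both are positive linear functionals. Since $\omega$ can be prepared by LOCC, $g(\omega^{\otimes j})\le b(\omega^{\otimes j})$. Therefore
$$g(\rho^{\otimes j})\le(2f_0)^j\,b(\omega^{\otimes j})\le\Big(\frac{f_0}{1-f_0}\Big)^jb(\rho^{\otimes j}).\qquad\square$$

## III. Purification strategies in a quantum network

We first find the best order for MPEP and the limits it leaves. We then construct the protocols that pass those limits.

### A. Optimal order and limits of MPEP

**Theorem 1.** *For $z$ entangled isotropic pairs, increasing order of visibility maximizes the output fidelity among all $z!$ sequential orders. This holds with or without twirling between rounds. In a homogeneous network, this order is SPL.*

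*Proof.* With twirling, visibilities $x$ and $y$ combine to
$$P(x,y)=\frac{x+y+4xy}{3(1+xy)},$$
which is symmetric and increasing. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of $x,y,y'$. Then
$$P(P(x,y),y')=\frac{e_1+4e_2+19e_3+2y'}{3(3+e_2+4e_3+2xy)}.$$
Placing the larger of $y,y'$ last raises the numerator and lowers the denominator. Later rounds preserve the gain, so sorting by adjacent exchanges proves the claim.

Without twirling, the stored pair has Bell weights proportional to $(A,B,C,C)$, where $A$ belongs to $\Phi^+$. A round with a fresh pair of visibility $x$ acts as
$$(A,B,C)\mapsto(\tau A+C,\;A+\tau C,\;B+C),\qquad\tau=\frac{1+3x}{1-x}>3. \tag{1}$$
The first pair is the image of $(1,1,0)$. The quantity $A-B-2C$ is mapped to $(\tau-1)(A-B-2C)+(\tau-3)(B+C)$, so it stays nonnegative.

Applying $\tau$ and then $\tau'$ differs from the reverse order by
$$(\tau'-\tau)\,(C,\;B+C-A,\;-C).$$
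Thus placing the larger value last increases neither $b=B/A$ nor $c=C/A$. A later round maps $(b,c)$ to $\big(\frac{1+\tau c}{\tau+c},\frac{b+c}{\tau+c}\big)$, which is nondecreasing in both variables. Since $f=1/(1+b+2c)$, adjacent exchanges again prove the claim. $\square$

Two limits remain for every order and every number of paths.

* **Saturation.** Equation (1) gives $B/A\ge1/\tau$ after the last round. Since $x\le p$,
$$1-F^{\rm tel}_{S,T}\ge\frac{1-p}{3(1+p)}. \tag{2}$$
* **Range.** If $S$ and $T$ are at distance at least $L$, all swapped pairs are separable. Any later processing gives $F^{\rm tel}_{S,T}\le2/3$. For $p\le1/\sqrt3$, this covers all non-adjacent pairs.

### B. Loop purification

We now check parities around loops before any swapping. Each node applies
$$|0\rangle\langle0\cdots0|+|1\rangle\langle1\cdots1|$$
to its qubits, as in GHZ purification [16]. Every node other than $S$ and $T$ then projects its remaining qubit onto $|+\rangle$.

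**Lemma 2.** *A connected graph with $M$ edges entangles $S$ and $T$ if*
$$(2p)^M>Z:=\sum_{\sigma:\ \sigma_S=1,\ \sigma_T=-1}\ \prod_{uv}(1+p\,\sigma_u\sigma_v), \tag{3}$$
*where $\sigma$ assigns $\pm1$ to the nodes and the product runs over the edges.*

*Proof.* Label basis states by spins. The nonzero entries of $\rho(p)$ are the diagonal entries $(1+p\sigma_u\sigma_v)/4$ and the entries $p/2$ between $00$ and $11$.

After the first step, each matrix entry is a product of such entries over the edges. By connectedness, the only surviving off-diagonal entries join $0\cdots0$ and $1\cdots1$, and they equal $(p/2)^M$.

Up to a common factor, the output therefore has entry $(2p)^M$ between $00$ and $11$, and diagonal entries $Z$ at $01$ and $10$. Under (3), its partial transpose has a negative eigenvalue. $\square$

Let $p_1\approx0.55669$ and $p_2\approx0.55148$ be the respective roots in $(1/3,1)$ of
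$$4p^3=1-p^2,\qquad 8p^4(3p-1)=(1-p^2)^2 .$$
The number $p_1$ is known as the partial-transpose threshold of a locally depolarized three-qubit GHZ state [17].

**Theorem 2.** *(a) For $p>p_1$ and large $m$, the complete bipartite graph $K_{3,m}$ entangles any two nodes of its three-node side. (b) For $p>p_2$, some simple graph entangles two non-adjacent nodes.*

*Proof.* (a) Summing over the spin of each of the $m$ nodes gives a factor $2(1-p^2)$. Hence $Z=2\,[2(1-p^2)]^m$ and $M=3m$. Condition (3) becomes $[4p^3/(1-p^2)]^m>2$.

(b) Join both $S$ and $T$ to every node of a simple cubic graph $U$ on $n$ nodes. Then $M=7n/2$ and $Z=(1-p^2)^nZ_U$, where
$$Z_U=\sum_\sigma\prod_{uv\in U}(1+p\sigma_u\sigma_v).$$
Appendix A shows that, for large even $n$, one can choose $U$ with
$$Z_U\le O(n)\,\Big(\frac{4p^{3/2}}{\sqrt{3p-1}}\Big)^n. \tag{4}$$
So (3) holds for large even $n$ if $(2p)^{7/2}\sqrt{3p-1}>4p^{3/2}(1-p^2)$. This is the condition $p>p_2$. $\square$

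### C. Proposed algorithm for arbitrary topologies

Call a graph $H$ *self-repairing* if, for each of its edges $uv$, the graph $H-uv$ entangles $u$ and $v$. Let $\Theta_{\ell,m}$ consist of two poles joined by $m$ internally disjoint paths of length $\ell\ge2$.

**Lemma 3.** *For large $m$, the graph $\Theta_{\ell,m}$ is self-repairing if $p^\ell>1/3$, and $K_{3,m}$ is self-repairing if $p>p_1$.*

*Proof.* In $\Theta_{\ell,m}-uv$, the intact paths let the poles distil a pair of visibility close to one. Swapping it with the rest of the broken path gives $u$ and $v$ a visibility close to $p^{\ell-1}>1/3$.

In $K_{3,m}-uv$, let $u$ and another node $u'$ lie on the three-node side. The graph without $v$ contains many edge-disjoint copies of a fixed graph from Theorem 2(a). So $u$ and $u'$ can distil a pair of visibility close to one. Swapping it with the edge $u'v$ gives a visibility close to $p>1/3$. $\square$

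Let ${\rm ex}(n,H)$ be the largest number of edges in a simple $n$-node graph with no subgraph $H$. For fixed $\ell$ and $m$, it is known that [18,19]
$${\rm ex}(n,\Theta_{\ell,m})=O(n^{1+1/\ell}),\qquad{\rm ex}(n,K_{3,m})=O(n^{5/3}). \tag{5}$$

Fix a self-repairing $H$ with $h$ edges such that ${\rm ex}(n,H)\le\kappa n^{1+a}$ for all $n$, where $\kappa\ge1$ and $0<a<1$. The next proof adapts the peeling argument for fault-tolerant spanners [20].

**Lemma 4.** *A loopless multigraph with at most $n$ nodes and more than $t\kappa n^{1+a}$ edges contains an edge $uv$ and $t$ edge-disjoint subgraphs that each entangle $u$ and $v$. Each subgraph is a single edge or a copy of $H$ with one edge removed.*

*Proof.* Remove a maximal simple $H$-free subgraph, and do so $t$ times. Some edge $uv$ remains. By maximality, each removed subgraph either contains an edge parallel to $uv$ or forms a copy of $H$ together with $uv$. $\square$

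We call these $t$ subgraphs a *bundle* for $uv$. A bundle has at most $ht$ edges. Only finitely many types of subgraph occur, so it yields $t$ copies of one fixed $\rho(p')$ with $p'>1/3$. By Fact 1, it gives at least $\theta t$ ebits, where $\theta$ depends only on $H$ and $p$.

The algorithm maintains a partition of the nodes into *clusters*. Each cluster is spanned by a tree of *links*, where a link is a pair of nodes sharing distilled ebits. Initially every node is its own cluster. One stage proceeds as follows.

> **Algorithm 1: One stage of cluster merging**
>
> *Input:* $n\ge2$ clusters, a set $E$ of unused edges, and an integer $t$.
>
> Put $\Delta=36\kappa tN^a$. Let each cluster start as its own *group*. Repeat the following round.
>
> 1. Let $W$ be the set of unused edges of $E$ between different groups, and put $w=|W|$. If $w\le\Delta n$, stop and return the groups as the new clusters.
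> 2. Walk around the tree of each input cluster, crossing every link twice. List the ends of the edges of $W$ in the order in which their nodes are first visited.
> 3. Cut each list into consecutive *segments* of $\lceil w/n\rceil$ ends, allowing a shorter last segment. Regard $W$ as a multigraph whose nodes are the segments.
> 4. Call a segment *full* once at least $16ht$ of its ends have been used. Call an edge of $W$ *available* if it is unused, joins different current groups, and touches no full segment. While more than $w/4$ edges are available:
>    * Apply Lemma 4 to the available edges to find a bundle for some available edge $uv$. Mark the bundle's edges as used.
>    * In each segment, teleport the bundle's qubits back along the walk to the node holding the segment's first end.
>    * Distil the bundle into a new link between the first nodes of segments $u$ and $v$. Merge their groups.

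The segments prevent congestion, since each of them draws ebits only from its own stretch of the walk.

**Lemma 5.** *Algorithm 1 is well defined and spends at most $68ht\log_2N$ ebits from each old link. When it stops, at most $(\Delta+ht)n$ edges of $E$ join different groups.*

*Proof.* In a round that does not stop, $w>n$. There are at most $2w/\lceil w/n\rceil+n\le3n$ segments, each with at most $2w/n$ ends. The multigraph has no loops, because edges of $W$ join different clusters. Lemma 4 applies in step 4, since
$$w/4>9\kappa tN^an\ge t\kappa(3n)^{1+a}.$$
After teleportation, the bundle's qubits in any one segment sit at a single node. The distillation is therefore LOCC.

Each bundle merges two groups, so the stage uses fewer than $n$ bundles and fewer than $2htn$ edge ends. Hence at most $n/8$ segments become full in a round, and they touch at most $w/4$ edges.

At the end of the round, at most $w/4$ edges are available. So at most $w/2$ unused edges of $E$ still join different groups. Since $w<N^2$, at most $2\log_2N$ rounds reach step 4.

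A bundle uses at most $ht$ ends of any segment, so a segment teleports at most $17ht$ qubits in a round. Different segments occupy stretches with no common step, and each link accounts for two steps. A link therefore spends at most $34ht$ ebits per round.

Finally, the edges left between groups comprise at most $\Delta n$ unused edges and at most $htn$ used ones. $\square$

### D. Performance and comparison with MPEP

**Theorem 3.** *Fix $\eta>0$, and suppose that either*

1. *$\lambda\ge N^{1/\ell+\eta}$ and $p>3^{-1/\ell}$, for a fixed integer $\ell\ge2$; or*
2. *$\lambda\ge N^{2/3+\eta}$ and $p>p_1$.*

*There is $N_0$, depending only on these fixed parameters, such that every such network with $N\ge N_0$ admits a deterministic protocol with*
$$F^{\rm tel}_{S,T}\ge1-\exp(-N^{\eta/4})\qquad\text{for all }S,T.$$
*The same bound then holds for $F^{\rm tel}_{\rm avg}$.*

*Proof.* By Lemma 3 and Eq. (5), we can choose $H$ so that $\lambda\ge N^{a+\eta}$. Put $R=\lceil4/\eta\rceil$ and $d=\lfloor\lambda/(2R)\rfloor$.

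A graph of edge connectivity at least $2s$ contains $s$ edge-disjoint spanning trees [21]. We may therefore choose disjoint edge sets $E_1,\dots,E_R$, each a union of $d$ edge-disjoint spanning trees. In stage $j$, run Algorithm 1 with $E_j$ and $t_j$, where
$$t_1=\lfloor N^{\eta/2}\rfloor,\qquad t_{j+1}=\lfloor t_j/(\log_2N)^2\rfloor .$$
Stop early if only one cluster remains. For large $N$ we have $t_R\ge N^{\eta/3}$.

*The ebits suffice.* We claim that every link holds at least $\theta t_j$ ebits after stage $j$. New links do, because they are not used in the stage that creates them. Stage 1 needs no links. In a stage $j>1$, an old link starts with at least $\theta t_{j-1}$ ebits and spends at most $68ht_j\log_2N=o(t_{j-1})$. This proves the claim for large $N$.

*The clusters merge.* Let $n_j$ be the number of clusters after stage $j$, with $n_0=N$. Each spanning tree in $E_j$ has at least $n_j-1$ edges between these clusters. Lemma 5 gives
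$$d\,(n_j-1)\le(36\kappa N^a+h)\,t_j\,n_{j-1}.$$
We have $d=\Omega(N^{a+\eta})$, $t_j\le N^{\eta/2}$ and $n_{j-1}\le2(n_{j-1}-1)$. For large $N$, it follows that
$$n_j-1\le N^{-\eta/4}(n_{j-1}-1).$$
Since $N^{-R\eta/4}(N-1)<1$, a single cluster remains after at most $R$ stages.

*The error is small.* The schedule depends only on the graph and contains fewer than $N$ distillations. Replace their outputs by perfect ebits, one at a time in chronological order. Trace distance does not increase under later operations, so the total error is at most
$$Ne^{-\theta t_R}\le\exp(-N^{\eta/4}).$$
Swapping along the final tree gives any chosen pair an ebit within this error. $\square$

If $\lambda\ge N^\alpha$, choosing $\ell=\lfloor1/\alpha\rfloor+1$ gives the statement in the abstract. The tree can be prepared before $S$ and $T$ are known. It can also be fused into a GHZ state of all $N$ nodes, with the same error.

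The gap to MPEP can be as large as possible. Place the nodes on a circle and join each to its $\lceil N^\alpha\rceil$ nearest neighbours on either side, with $0<\alpha<1$. Then $\lambda\ge N^\alpha$, but only a fraction $O(N^{\alpha-1})$ of the pairs lie within distance $L$. Every MPEP strategy has $F^{\rm tel}_{\rm avg}\le2/3+o(1)$, even with unlimited reuse of edges. Above its threshold, Theorem 3 gives $1-o(1)$ and uses each edge at most once.

## IV. Regular topologies

We now turn to the regular networks considered in Ref. [3].

### A. Ring network

Noisy chains have a finite entanglement range even under postselection [22]. We need the following sharp form for isotropic states, proved in Appendix B.

**Lemma 6.** *Suppose that each interior node of a path of $r$ edges projects its two qubits onto a pure state. The end qubits are left in a locally filtered copy of $\rho(p^r)$ plus a separable positive operator.*

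Every protocol output is a mixture of outputs of product operators, in which all nodes other than $S,T$ project onto pure states. Two deletions therefore leave $F^{\rm opt}_{S,T}$ unchanged:

* deleting a path of $L$ edges whose interior nodes have degree two and differ from $S,T$;
* deleting a leaf other than $S,T$.

In both cases, the deleted part supplies a state that the remaining nodes can prepare by LOCC.

On a ring with $N\ge2L-1$, the longer arc between $S$ and $T$ can thus be deleted. Apply Lemma 6 to the shorter arc, of length $r$, and Lemma 1 to the single pair $\rho(p^r)$ if it is entangled. This gives
$$F^{\rm opt}_{S,T}=\max\Big\{\frac23,\frac{1+p^r}2\Big\}.$$
The failure of MPEP on large rings, observed in Ref. [3], therefore extends to all protocols.

### B. Complete graph network

Let $p_*$ be the infimum of the visibilities at which some simple graph entangles two non-adjacent nodes. By Theorem 2,
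$$1/3\le p_*<0.5515 .$$
Such a graph exists for every $p>p_*$, since LOCC can lower the visibility. None exists at $p_*$, since the fidelity of a fixed protocol is continuous in $p$. Let $D(p)$ be the two-way distillable entanglement of $\rho(p)$.

**Theorem 4.** *On the complete graph with $N$ nodes:*

1. *If $p\le p_*$, then $F^{\rm opt}_{\rm avg}=(1+p)/2$ for every $N$.*
2. *If $p>p_*$, then $1-F^{\rm opt}_{\rm avg}=e^{-\Theta(N)}$, and a deterministic protocol achieves this scaling.*
3. *If $p>p_*$, any chosen pair can distil $(D(p)-o(1))N$ ebits with vanishing error. The rate $D(p)$ is optimal.*

*Proof.* (1) Deleting the edge $ST$ leaves a graph that does not entangle $S$ and $T$. Lemma 1 gives $f\le f_0$, which the direct edge attains.

(2) Fix a graph $J$ that entangles two non-adjacent nodes, and call its other nodes helpers. The complete graph contains $\Omega(N)$ copies of $J$ between $S$ and $T$ with disjoint sets of helpers. These copies are edge-disjoint, so Fact 1 gives error $e^{-\Omega(N)}$. For the converse, apply Lemma 1 to the $N-1$ edges at $S$.

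(3) Merging all nodes other than $S$ leaves two parties sharing $N-1$ copies of $\rho(p)$. So the rate cannot exceed $D(p)$.

For achievability, fix $\epsilon>0$. Choose a large $b$ such that $b$ copies of $\rho(p)$ yield $r\ge b(D(p)-\epsilon)$ ebits within error $\epsilon$. Divide the nodes other than $S,T$ into $n=\lfloor(N-2)/b\rfloor$ blocks of size $b$, each with a leader.

Every other member of a block distils two ebits with its leader, each within error $\epsilon/(2b)$, from a fixed number of copies of $J$. The copies serving one block need a fixed total number $K$ of distinct helpers. For block $i$, use the leaders of blocks $i+2^j-1$ modulo $n$, with $1\le j\le K$. For large $n$, the differences $2^j-2^{j'}$ with distinct $j,j'\in\{0,\dots,K\}$ are distinct modulo $n$. Hence no edge is used twice.

Each member now teleports its ends of the edges to $S$ and $T$ to its leader. The leader distils with $S$, distils with $T$, and swaps. The blocks thus give $S$ and $T$ independent copies of a state within $3\epsilon$ of $r$ ebits.

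After twirling, this state has coherent information at least $(1-6\epsilon)r-1$, which is an achievable distillation rate [23]. Letting $b\to\infty$ and $\epsilon\to0$ gives the rate $D(p)$. $\square$

For $0.5515\le p\le1/\sqrt3$, any scheme that first swaps along paths is left with one entangled pair, and so cannot exceed $(1+p)/2<0.79$. Theorem 4 gives a fidelity tending to one throughout this range. For larger $p$, it replaces the constant floor (2) of MPEP by an exponentially small error.

### C. Triangular and square lattice networks

Theorem 1 settles the best order on these lattices. However, only $O(N)$ pairs lie within distance $L$, so MPEP gives $F^{\rm tel}_{\rm avg}\le2/3+O(1/N)$ at fixed $p$. The advantage found for finite lattices in Ref. [3] therefore vanishes as they grow. Their edge connectivity is bounded, so Theorem 3 does not apply. For weak noise, the fault-tolerant approach of Ref. [10] is the relevant tool.

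## V. Irregular topologies

Consider the Erdős–Rényi network $G(N,q)$, in which each edge is present independently with probability $q$.

For fixed $q>0$, each copy of $J$ in the proof of Theorem 4(2) is present independently with constant probability. By Chernoff and union bounds, with probability tending to one every pair retains $\Omega(N)$ copies. Thus $1-F^{\rm opt}_{\rm avg}=e^{-\Theta(N)}$ for all $p>p_*$.

At constant mean degree, the outcome is different.

**Theorem 5.** *Fix $c\ge1$ and put $\delta=(8c)^{-(6L+1)}$. With probability tending to one, $G(N,c/N)$ has the following property. If the protocol for each pair involves at most $\delta N$ nodes, then $F^{\rm tel}_{\rm avg}\le2/3+o(1)$.*

*Proof.* The expected number of pairs at distance less than $8L$ is $O(N)$, so these pairs contribute $o(1)$.

Suppose that a subgraph on at most $\delta N$ nodes entangles a pair $S,T$ at distance at least $8L$. Choose a minimal such subgraph, with $v$ nodes and $m$ edges. It is connected, has $m\ge8L$, and admits neither deletion of Section IV A.

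Suppress its degree-two nodes other than $S,T$. The resulting multigraph has $v'$ nodes and $m'$ edges, where
$$m'-v'=m-v,\qquad m\le Lm',\qquad2m'\ge3(v'-2)+2 .$$
It follows that
$$m-v\ge\frac{m'-4}3\ge\frac m{3L}-\frac43\ge\frac m{6L}.$$
Hence $m\ge(1+\gamma)v$, with $\gamma=1/(6L)$.

For $v\le\delta N$, put $s=\lceil(1+\gamma)v\rceil$. The expected number of $v$-node sets spanning at least $s$ edges is at most
$$\Big(\frac{eN}v\Big)^v\Big(\frac{ecv^2}{2sN}\Big)^s\le\Big[4c\Big(\frac{2cv}N\Big)^\gamma\Big]^v\le2^{-v}.$$
The middle expression tends to zero for each fixed $v$. By dominated convergence, so does the sum over $v\le\delta N$. With probability tending to one, no such subgraph exists. $\square$

## VI. Conclusion

SPL is the best order for sequential multipath purification, but no order removes its fidelity ceiling or its finite range. Cluster merging removes both, above an explicit visibility threshold, in every large network with polynomial edge connectivity. Loop purification also entangles non-adjacent nodes at visibilities where every path between them yields a separable state. On the complete graph, this gives exponentially small error and the optimal distillation rate for all $p\ge0.5515$.

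These guarantees are asymptotic and assume noiseless local operations. We have not optimized the network size they require. We have also not determined $p_*$. If it equals $1/3$, the first case of Theorem 4 contains no entangled visibility. It remains open whether a protocol involving all nodes can keep a quantum advantage on sparse Erdős–Rényi networks.

## Appendix A: Derivation of Eq. (4)

Let $n$ be even. Give each of $n$ nodes three half-edges, and pair the half-edges uniformly at random. The resulting multigraph $U$ is simple with probability tending to $e^{-2}$ [24].

Let $g_1,g_2$ be independent standard Gaussians. Attach the variable $g_1+\sqrt p\,\sigma_ug_2$ to each half-edge at $u$. Variables at $u$ and $v$ have covariance $1+p\sigma_u\sigma_v$. Applying Wick's theorem and summing over spins gives
$$\mathbb E\,Z_U=\frac{2^n\,\mathbb E\big[(g_1^3+3p\,g_1g_2^2)^n\big]}{(3n-1)!!}.$$

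In polar coordinates, the radial moment is $(3n)!!\le3n\,(3n-1)!!$. With $x=\cos\phi$, the angular factor satisfies
$$|3px-(3p-1)x^3|\le\frac{2p^{3/2}}{\sqrt{3p-1}}\qquad(|x|\le1).$$
Indeed, this polynomial is odd and nonnegative on $[0,1]$, and its maximum over $x\ge0$ is at $x^2=p/(3p-1)$. Therefore
$$\mathbb E\,Z_U\le3n\,\Big(\frac{4p^{3/2}}{\sqrt{3p-1}}\Big)^n.$$
Since $Z_U\ge0$, conditioning on simplicity raises the mean by at most a constant factor. Some simple cubic graph thus satisfies (4).

## Appendix B: Proof of Lemma 6

We use induction on $r$, the case $r=1$ being immediate. A separable term remains separable when the path is extended. A filter at the joining node can be absorbed into that node's projection. It therefore suffices to join $\rho(x)$ and $\rho(p)$ by one projection, where $x=p^{r-1}$.

Isotropic states are invariant under $V\otimes\bar V$ for every unitary $V$. Up to unitaries on the outer qubits, we may thus take the projection vector to be $u|00\rangle+v|11\rangle$ with $u,v\ge0$. If $uv=0$, the output is a product state.

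Otherwise put $\alpha_\pm=(1\pm x)/2$ and $\beta_\pm=(1\pm p)/2$. Up to normalization, the only off-diagonal entries of the output are $uvxp$, between $00$ and $11$. Its diagonal is
$$m_{00}=\alpha_+\beta_+u^2+\alpha_-\beta_-v^2,\qquad m_{11}=\alpha_-\beta_-u^2+\alpha_+\beta_+v^2,$$
$$m_{01}=\alpha_+\beta_-u^2+\alpha_-\beta_+v^2,\qquad m_{10}=\alpha_-\beta_+u^2+\alpha_+\beta_-v^2.$$
The Cauchy–Schwarz inequality gives
$$\sqrt{m_{00}m_{11}}\ge uv\,\frac{1+xp}2,\qquad\sqrt{m_{01}m_{10}}\ge uv\,\frac{1-xp}2 .$$

An invertible filter ${\rm diag}(s,1/s)\otimes{\rm diag}(s',1/s')$, with suitable $s,s'>0$, makes $m_{00}=m_{11}$ and $m_{01}=m_{10}$. It preserves both products and the off-diagonal entries. The filtered output is therefore $2uv\,\rho(xp)$ plus a nonnegative diagonal operator, which is separable. Undoing the filter completes the induction. $\square$
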